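# A short proof of the Poelhuis–Torchinsky weighted local estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poelhuis and Torchinsky proved that a weighted local mean of a function is controlled by a weighted local mean of its local sharp maximal function, for pairs of weights that need not belong to $A_\infty$. We give a one-page, self-contained proof that uses no median or sparse decomposition. We iterate a good-$\lambda$ estimate for Lebesgue measure and apply the weights once, at the end. The proof removes the smallness assumption on the parameter $s$ and weakens the assumption on the weights. It also identifies exactly the pairs of weights for which the conclusion holds.

## 1. The theorem

Functions are measurable and real-valued. Cubes are half-open, with sides parallel to the axes. A weight is a nonnegative locally integrable function, and $w(E)=\int_E w$. For a cube $Q\subset\mathbb R^n$ put

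$$m_f(t,Q)=\sup\{a: |Q\cap\{f<a\}|\le t|Q|\},$$

$$\omega_s(f;Q)=\inf_{c\in\mathbb R}\ \inf\{a\ge0: |Q\cap\{|f-c|>a\}|<s|Q|\}.$$

The local sharp maximal functions are

$$M^\sharp_{0,s,Q_0}f(x)=\sup_{x\in Q\subset Q_0}\omega_s(f;Q),\qquad M^\sharp_{0,s}f(x)=\sup_{Q\ni x}\omega_s(f;Q).$$

A function $\Phi$ satisfies *condition C* if it is continuous and increasing on $[0,\infty)$, $\Phi(0)=0$, and $\Phi(2u)\le c_0\Phi(u)$. We set $\Phi(\infty)=\sup\Phi$. A pair of weights $(w,v)$ satisfies Fujii's *condition F* if, for some $c_1,\beta>0$ and $0<\alpha<1$,

$$w(E)\le c_1\Big(\frac{|E|}{|Q|}\Big)^{\beta}v(Q\setminus E)\qquad\text{whenever } E\subset Q,\ |E|\le\alpha|Q|.$$

The main theorem of Poelhuis and Torchinsky [PT, Theorem 3.1] asserts inequalities (2) and (3) below under conditions C and F and the restrictions

$$s>0,\qquad \tfrac12<t<1-s,\qquad c_0\Big(\frac{s}{1-t}\Big)^\beta<1. \tag{1}$$

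These restrictions force $s<1/2$. We prove the following stronger statement.

**Theorem 1.** *Let $0<s<1/2$ and $s\le t\le 1-s$. Let $\Phi$ satisfy condition C, and suppose that*

$$w(E)\le K\Big(\frac{|E|}{|Q|}\Big)^\beta v(Q)\qquad\text{for all cubes $Q$ and measurable } E\subset Q. \tag{W}$$

*Then, with $c=c(n,s,\beta,c_0)$, for every $f$ and every cube $Q_0$,*

$$\int_{Q_0}\Phi\big(|f-m_f(t,Q_0)|\big)\,w\le cK\int_{Q_0}\Phi\big(M^\sharp_{0,s,Q_0}f\big)\,v. \tag{2}$$

*If $m_f(t,Q_j)\to0$ along some sequence of cubes $Q_j\uparrow\mathbb R^n$, then also*

$$\int_{\mathbb R^n}\Phi(|f|)\,w\le cK\int_{\mathbb R^n}\Phi\big(M^\sharp_{0,s}f\big)\,v. \tag{3}$$

Condition F implies (W) with $K=c_1\lceil1/\alpha\rceil$: cut $E$ into $\lceil 1/\alpha\rceil$ pieces of equal measure and apply F to each. So Theorem 1 contains [PT, Theorem 3.1]. As in that paper, the constant is linear in $c_1$ and depends on $\Phi$ only through $c_0$.

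### Previous proofs

The unweighted inequality for the usual sharp function is due to Fefferman and Stein [FS]. The local sharp function goes back to John [J] and Strömberg [S]. For a single weight $w=v\in A_\infty$, such inequalities follow from the good-$\lambda$ method of Burkholder and Gundy [BG]; see [CF, ST, K]. With two weights, the last step of that method fails, because an error term measured by $v$ cannot be absorbed into a left side measured by $w$.

Fujii [F] obtained the two-weight inequality for the usual sharp function from a Carleson–Garnett–Jones decomposition. The proof in [PT] follows the same plan, in two stages.

1. A recursive stopping time, using three results on medians from [PT0], bounds $|f-m_f(t,Q_0)|$ pointwise by a sum over a sparse family of cubes.
2. One applies $\Phi$ to that sum and estimates a double sum over generations. This uses the smallness condition in (1) and the sets $Q\setminus E$ in condition F.

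Stage 1 is a variant of Lerner's formula [L1], which Hytönen [H] sharpened. That formula now has a short proof for $s$ small in terms of the dimension [LLO], and a version for general quantiles [PU]. The simplest previous route I know to (2) is a short proof of stage 1 followed by stage 2.

### What is new

The proof below needs neither stage. Its cubes are the ordinary Calderón–Zygmund cubes of level sets of $f$, chosen without recursion. It uses no medians of subcubes, no pointwise expansion of $f$, no maximal theorem and no absorption. Beyond basic integration theory, it quotes only Lebesgue's density theorem.

It also gives more. The smallness condition in (1) disappears, condition F is replaced by the strictly weaker (W), and (2) comes from an inequality between distribution functions, (5) below.

Section 2 is the entire proof. Section 3 deduces the estimates for singular integrals, namely Theorem 5.1, (1.6) and (1.7) of [PT]. Section 4 characterizes the admissible weights. The further applications in Sections 6 and 7 of [PT] are not treated here.

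## 2. Proof of Theorem 1

Fix $f$ and $Q_0$. All level sets in this section are taken inside $Q_0$. Write

$$F=M^\sharp_{0,s,Q_0}f,\qquad \rho=\frac{s}{1-s}<1,\qquad A=2N+2,$$

where $N$ is the least positive integer with $\rho^N\le2^{-n}$.

We first pass from a cube to a dyadic child. The use of intermediate cubes for this purpose is classical; compare [J, S].

**Lemma.** *Let $Q$ be a dyadic child of a cube $P\subset Q_0$, and suppose that $F(x)<d$ for some $x\in Q$. Then, for every real $a$,*

$$|P\cap\{f>a\}|\le(1-s)|P|\quad\Longrightarrow\quad |Q\cap\{f>a+Ad\}|<s|Q|.$$

*Proof.* Let $R$ be a cube with $Q\subset R\subset P$. Since $x\in R$, there is a closed interval $I$ of length $2d$ with $|R\cap\{f\notin I\}|<s|R|$. If $|R\cap\{f\le b\}|\ge s|R|$, then $I$ must contain a number $\le b$. Hence

$$|R\cap\{f>b\}|\le(1-s)|R|\quad\Longrightarrow\quad|R\cap\{f>b+2d\}|<s|R|. \tag{4}$$

Shrink $P$ to $Q$, towards their common vertex, through cubes $P=R_0\supset\dots\supset R_N=Q$ with $|R_{j+1}|=2^{-n/N}|R_j|$. Then $s|R_j|\le(1-s)|R_{j+1}|$. So the conclusion of (4) for $R_j$ and $b$ implies its hypothesis for $R_{j+1}$ and $b+2d$. Apply (4) to $R_0,\dots,R_N$ in turn. ∎

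We now prove that, for every $\lambda>0$,

$$w\big(\{|f-m_f(t,Q_0)|>\lambda\}\big)\le 2K\sum_{k\ge1}\rho^{\beta(k-1)}\,v\Big(\Big\{F\ge\frac{\lambda}{Ak(k+1)}\Big\}\Big). \tag{5}$$

Subtracting a constant, assume that $m_f(t,Q_0)=0$. By the definition of the median, $|\{f<0\}|\le t|Q_0|$ and $|\{f>0\}|\le(1-t)|Q_0|$. Both measures are therefore at most $(1-s)|Q_0|$. This is all we use about the median, and it is symmetric in $f$ and $-f$. So it suffices to bound $w(\{f>\lambda\})$ by half the right side of (5).

**Step 1: the cubes.** For $k\ge0$, let $\mathcal Q_k$ be the family of maximal dyadic subcubes $Q$ of $Q_0$ such that

$$\Big|Q\cap\Big\{f>\frac{\lambda}{k+1}\Big\}\Big|>(1-s)|Q|, \tag{6}$$

and let $\Omega_k$ be their union. By the density theorem, $\Omega_0$ contains almost every point of $\{f>\lambda\}$. Each cube of $\mathcal Q_{k-1}$ lies in a cube of $\mathcal Q_k$. Since $Q_0$ fails (6), each cube of $\mathcal Q_k$ has a parent, and that parent fails (6).

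For $k\ge1$ put $d_k=\lambda/(Ak(k+1))$, so that $\lambda/(k+1)+Ad_k=\lambda/k$. Call $Q\in\mathcal Q_k$ *bad* if $F\ge d_k$ everywhere on $Q$, and *good* otherwise. For good $Q$, summing (6) over the cubes of $\mathcal Q_{k-1}$ inside $Q$ and then using the Lemma gives

$$(1-s)\,|Q\cap\Omega_{k-1}|\le|Q\cap\{f>\lambda/k\}|<s|Q|.$$

Thus

$$|Q\cap\Omega_{k-1}|\le\rho|Q|\qquad\text{for good }Q\in\mathcal Q_k. \tag{7}$$

**Step 2: remove the bad cubes.** Let $E_0=\Omega_0$, and obtain $E_k$ from $E_{k-1}$ by removing the bad cubes of $\mathcal Q_k$. We claim that

$$|Q\cap E_k|\le\rho^k|Q|\qquad\text{for all }Q\in\mathcal Q_k. \tag{8}$$

This is trivial for $k=0$. Assume it for $k-1$, and let $Q\in\mathcal Q_k$. Since $E_{k-1}\subset\Omega_{k-1}$, summing over the cubes of $\mathcal Q_{k-1}$ inside $Q$ gives

$$|Q\cap E_{k-1}|\le\rho^{k-1}|Q\cap\Omega_{k-1}|\le\rho^{k-1}|Q|. \tag{9}$$

If $Q$ is good, (8) follows from (7) and the first inequality in (9). If $Q$ is bad, $Q\cap E_k$ is empty. This proves (8), and with it (9), for all $k$.

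**Step 3: apply the weights.** By (8), $|E_k|\le\rho^k|Q_0|\to0$. So almost every point of $\Omega_0$ is removed at some stage. By (9) and (W),

$$
\begin{aligned}
w(\{f>\lambda\})&\le\sum_{k\ge1}\ \sum_{Q\in\mathcal Q_k\text{ bad}}w(Q\cap E_{k-1})\\
&\le K\sum_{k\ge1}\rho^{\beta(k-1)}\sum_{Q\in\mathcal Q_k\text{ bad}}v(Q).
\end{aligned}
$$

The bad cubes of $\mathcal Q_k$ are disjoint and lie in $\{F\ge d_k\}$. This proves (5).

**Step 4: integrate.** Put $p=\log_2c_0$, so that $\Phi(Lu)\le c_0L^p\Phi(u)$ for $L\ge1$. Integrating (5) against $d\Phi(\lambda)$ gives

$$
\begin{aligned}
\int_{Q_0}\Phi(|f-m_f(t,Q_0)|)\,w&\le2K\sum_{k\ge1}\rho^{\beta(k-1)}\int_{Q_0}\Phi\big(Ak(k+1)F\big)\,v\\
&\le 2Kc_0A^p\Big(\sum_{k\ge1}\rho^{\beta(k-1)}k^p(k+1)^p\Big)\int_{Q_0}\Phi(F)\,v.
\end{aligned}
$$

The series converges because $\rho<1$, and (2) follows. To obtain (3), apply (2) on $Q_j$, use $M^\sharp_{0,s,Q_j}f\le M^\sharp_{0,s}f$, and apply Fatou's lemma. ∎

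## 3. Singular integrals

The passage to operators is the standard argument of Jawerth and Torchinsky [JT], included for completeness. The next statement contains [PT, Theorem 5.1].

**Corollary 2.** *Let $s,t,\Phi,w,v$ be as in Theorem 1. Let $T$ be linear, and let $M_Tf$ be a nonnegative function. Suppose there is a constant $b$ such that, for each cube $Q$, one can write $f=f_1+f_2$ and find a number $c_Q$ with*

$$\big|Q\cap\{|Tf_1|>b\inf_QM_Tf\}\big|<s|Q|,\qquad \|Tf_2-c_Q\|_{L^\infty(Q)}\le b\inf_QM_Tf. \tag{10}$$

*Then, with $c=c(n,s,\beta,c_0,b)$, for every cube $Q_0$,*

$$\int_{Q_0}\Phi\big(|Tf-m_{Tf}(t,Q_0)|\big)\,w\le cK\int_{Q_0}\Phi(M_Tf)\,v.$$

*If $m_{Tf}(t,Q_j)\to0$ for some cubes $Q_j\uparrow\mathbb R^n$, then $\int_{\mathbb R^n}\Phi(|Tf|)\,w\le cK\int_{\mathbb R^n}\Phi(M_Tf)\,v$.*

*Proof.* By (10), $\omega_s(Tf;Q)\le2b\inf_QM_Tf$ for every $Q$. Hence $M^\sharp_{0,s}(Tf)\le2b\,M_Tf$. Apply Theorem 1 to $Tf$. ∎

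In particular, let $T$ be a singular integral operator of weak type $(r,r)$, $1\le r<\infty$. Suppose that it is given off the support of the function by a kernel satisfying

$$|k(x,y)-k(x',y)|\le\frac1{|x-y|^n}\,\theta\Big(\frac{|x-x'|}{|x-y|}\Big)\qquad(x,x'\in Q,\ y\notin2Q),$$

where $\theta$ is nondecreasing and $\int_0^1\theta(u)\,du/u<\infty$. Then (10) holds for $f\in L^r$ with $M_Tf=M_rf=(M|f|^r)^{1/r}$, where $M$ is the Hardy–Littlewood maximal operator over cubes.

To check this, take $f_1=f\mathbf 1_{2Q}$ and put $\mu=\inf_QM_rf$, which is positive unless $f=0$ a.e. The $L^r$ average of $f$ over any cube containing $Q$ is at most $\mu$. The weak type bound therefore gives

$$|\{|Tf_1|>b\mu\}|\le Cb^{-r}|2Q|<s|Q|$$

for large $b$. For almost all $x,x'\in Q$, the kernel bound gives

$$|Tf_2(x)-Tf_2(x')|\le C\sum_{j\ge1}\frac{\theta(c_n2^{-j})}{|2^{j+1}Q|}\int_{2^{j+1}Q}|f|\le C'\mu .$$

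This proves (10). The case $r=1$ gives (1.6) and (1.7) of [PT].

## 4. The admissible weights

This section is not needed for the results above.

Condition (W) is strictly weaker than condition F. On $\mathbb R$, take

$$w=\mathbf 1_{[0,1]},\qquad v(x)=\sum_{j\ge0}2^j\,\mathbf 1_{[2^j-1,\,2^j+1]}(|x|).$$

Every interval $Q$ that meets $[0,1]$ has $v(Q)\ge c|Q|$, so (W) holds with $\beta=1$. Now take $Q=[0,2^J)$ and $E=Q\cap\{v>0\}$. Then $|E|/|Q|\to0$ as $J\to\infty$, while $w(E)=1$ and $v(Q\setminus E)=0$. So F fails.

The loss in Step 4 is only polynomial in $k$. For this reason the same proof covers every pair of weights for which the local conclusion is true.

**Proposition 3.** *Fix $0<s<1/2$ and $s\le t\le1-s$. For weights $w,v$, the following are equivalent.*

*(a) For every $\Phi$ satisfying condition C, inequality (2) holds with some constant independent of $f$ and $Q_0$.*

*(b) For every $q>0$ there is $K_q$ such that, for all cubes $Q$ and all $E\subset Q$ of positive measure,*

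$$w(E)\le K_q\Big(1+\log\frac{|Q|}{|E|}\Big)^{-q}v(Q).$$

*Proof.* Assume (b). Condition (W) was used only in Step 3. Using (b) there replaces $K\rho^{\beta(k-1)}$ by $K_q(1+(k-1)\log(1/\rho))^{-q}$. The series in Step 4 then converges if we choose $q>2p+1$. This gives (a).

Assume (a), and let $\delta=|E|/|Q|$. Following Muckenhoupt's proof of the necessity of the $C_p$ condition [M], we test on $f=\log M\mathbf 1_E$. The Coifman–Rochberg theorem [CR] states that $\|\log Mg\|_{BMO}\le C_n$ whenever $0<Mg<\infty$ a.e. By Chebyshev's inequality, therefore, $M^\sharp_{0,s}f\le C_n/s$.

By the weak type $(1,1)$ of $M$, there is $B=B(n,s)\ge1$ with $|\{M\mathbf 1_E>B\delta\}|<s|Q|$. Since $t\le 1-s$, it follows that $m_f(t,Q)\le\log(B\delta)$. Also $f=0$ a.e. on $E$. If $\delta\le\delta_0:=1/(eB^2)$, we conclude that

$$|f-m_f(t,Q)|\ge\tfrac12\big(1+\log(1/\delta)\big)\quad\text{a.e. on }E.$$

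Now (a) with $\Phi(u)=u^q$ and $Q_0=Q$ gives (b) for $\delta\le\delta_0$. Cutting $Q$ into $\lceil1/\delta_0\rceil$ pieces of equal measure then gives $w(Q)\le Cv(Q)$, which yields (b) for $\delta>\delta_0$. ∎

**Credit for the method.** Estimate (7) is a good-$\lambda$ estimate of the classical kind [BG, FS, S]. Geometric decay along chains of good cubes is also familiar. It appears, for example, in Lerner's recent corona proof of the Fefferman–Stein inequality on concave Banach function spaces [L2]. The contribution here is Steps 2 and 3: each point of one level set is charged to its first bad cube, which makes both absorption and decomposition unnecessary.

## References

[BG] D. L. Burkholder and R. F. Gundy, *Extrapolation and interpolation of quasi-linear operators on martingales*, Acta Math. 124 (1970), 249–304.

[CF] R. R. Coifman and C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.

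[CR] R. R. Coifman and R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

[FS] C. Fefferman and E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972), 137–193.

[F] N. Fujii, *A proof of the Fefferman–Stein–Strömberg inequality for the sharp maximal functions*, Proc. Amer. Math. Soc. 106 (1989), 371–377.

[H] T. Hytönen, *The $A_2$ theorem: remarks and complements*, Contemp. Math. 612 (2014), 91–106.

[JT] B. Jawerth and A. Torchinsky, *Local sharp maximal functions*, J. Approx. Theory 43 (1985), 231–270.

[J] F. John, *Quasi-isometric mappings*, Seminari 1962/63 Anal. Alg. Geom. e Topol., vol. 2, Ist. Naz. Alta Mat., 1965.

[K] G. A. Karagulyan, *On good-$\lambda$ inequalities for couples of measurable functions*, arXiv:1911.09954.

[L1] A. K. Lerner, *A pointwise estimate for the local sharp maximal function with applications to singular integrals*, Bull. Lond. Math. Soc. 42 (2010), 843–856.

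[L2] A. K. Lerner, *Dual boundedness of the maximal operator on concave Banach function spaces*, arXiv:2608.01140.

[LLO] A. K. Lerner, E. Lorist and S. Ombrosi, *Operator-free sparse domination*, arXiv:2106.16202.

[M] B. Muckenhoupt, *Norm inequalities relating the Hilbert transform to the Hardy–Littlewood maximal function*, in Functional Analysis and Approximation (Oberwolfach, 1980), 219–231.

[PU] M. Pasquariello and I. Uriarte-Tuero, *Medians, oscillations, and distance functions*, arXiv:2507.21020.

[PT0] J. Poelhuis and A. Torchinsky, *Medians, continuity, and vanishing oscillation*, Studia Math. 213 (2012), 227–242.

[PT] J. Poelhuis and A. Torchinsky, *Weighted local estimates for singular integral operators*, Trans. Amer. Math. Soc. 367 (2015), 7957–7998; arXiv:1308.1134. Numbering follows the arXiv version.

[S] J.-O. Strömberg, *Bounded mean oscillation with Orlicz norms and duality of Hardy spaces*, Indiana Univ. Math. J. 28 (1979), 511–544.

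[ST] J.-O. Strömberg and A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.
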